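\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{maincor}{Main Corollary}
\newtheorem*{sharpthm}{Sharpness Theorem}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rmks}{Remarks}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ord}{ord}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\Q}{\mathcal Q}
\newcommand{\la}{\mathcal L}
\newcommand{\Ran}{\RR_{\mathrm{an}^*}}
\newcommand{\Ser}{\RR[\![X^*,Y]\!]}
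\numberwithin{equation}{section}

\title[Multisummability and Denjoy--Carleman classes]{Generalized multisummability and arbitrary quasianalytic Denjoy--Carleman classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 03C64, 26E10, 40C10; Secondary 30D60}
\keywords{O-minimality, multisummability, quasianalyticity, Denjoy--Carleman classes, transition maps}

\begin{document}

\begin{abstract}
We prove that the structure $\RR_{\G^*}$ of Rolin, Servi and Speissegger has a common o-minimal expansion with each of the quasianalytic Denjoy--Carleman structures $\RR_{\C(M)}$ of Rolin, Speissegger and Wilkie, however irregular the sequence $M$. The expansion is polynomially bounded, has quantifier elimination, and also contains $\Ran$ and the structure $\RR_\Q$ of non-resonant transition maps. We determine exactly which families of Denjoy--Carleman classes can be added at once, and we show that the theorem fails for Borel sums on sectors of critical opening.
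\end{abstract}

\maketitle

\section*{Introduction}

We enlarge the o-minimal structure $\RR_{\G^*}$ of \cite{RSS}, generated by the multisums in the positive real direction of generalized power series with natural support, so that it contains any prescribed quasianalytic Denjoy--Carleman class.

The background is the amalgamation problem for o-minimal structures. The standard polynomially bounded examples include $\Ran$, generated by convergent generalized power series \cite{DS98}; $\RR_\G$, generated by multisummable series \cite{DS00}; $\RR_\Q$, which defines transition maps at non-resonant hyperbolic singularities \cite{KRS}; and the structures $\RR_{\C(M)}$ of quasianalytic Denjoy--Carleman classes \cite{RSW}. Rolin, Speissegger and Wilkie showed that two structures of the last kind need not have a common o-minimal expansion. In the positive direction, Rolin, Servi and Speissegger \cite{RSS} amalgamated $\RR_\G$ with the part of $\Ran$ given by series with natural support. This produced an o-minimal structure defining both the Gamma and the Zeta function. It is the closest earlier result that we know of.

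One is thus led to ask: \textsl{can all four constructions be carried out inside one o-minimal structure, whichever quasianalytic class $\C(M)$ is chosen?} The difficulty is already visible in one variable. A divergent series can be multisummable and also be the Taylor series of a function in $\C(M)$, and then its two sums have to agree. Yet a quasianalytic $M$ may exceed any given Gevrey bound on long ranges of indices. We show that the answer is nevertheless yes.

Let us fix the terminology. A sequence $M=(M_l)_{l\in\NN}$ of positive numbers is \textbf{strongly log-convex} if $\bar M_l:=M_l/l!$ is log-convex. It is \textbf{quasianalytic} if $\sum_l M_l^{-1/l}=\infty$. As in \cite{RSW}, a smooth function belongs to $\C(M)$ if it locally satisfies $|\partial^\nu f|\le C^{|\nu|+1}M_{|\nu|+j}$ for all $\nu$ and some $C$ and $j$. The structure $\RR_{\C(M)}$ is generated by the restrictions of such functions to compact boxes. Generalized quasianalytic classes $\A$, their languages $\la_\A$ and their structures $\RR_\A$ are those of Rolin and Servi \cite{RS}; we recall them in Section~\ref{sec:omin}.

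\begin{mainthm}
For every strongly log-convex quasianalytic sequence $M$, there is a generalized quasianalytic class $\A$ with the following properties.
\begin{enumerate}
\item $\RR_\A$ is model complete, o-minimal and polynomially bounded, with field of exponents $\RR$, and it has quantifier elimination in $\la_\A\cup\{(\cdot)^{-1}\}$.
\item Every set definable in $\RR_{\G^*}$, $\Ran$, $\RR_\Q$ or $\RR_{\C(M)}$ is definable in $\RR_\A$.
\end{enumerate}
\end{mainthm}

Adding the exponential function by means of \cite[Theorem B]{DS00}, we obtain:

\begin{maincor}
The structure $(\RR_\A,\exp)$ is model complete and o-minimal, with quantifier elimination in $\la_\A\cup\{\exp,\log\}$. It defines $\Gamma$ on $(0,\infty)$, $\zeta$ on $(1,\infty)$, the transition maps of \cite{KRS} and all restricted functions of class $\C(M)$.
\end{maincor}

Two further extensions suggest themselves. One could use several sequences $M$ at once. One could also relax the requirement $\theta>\pi/2$ on the sectors in \cite{RSS} to $\theta=\pi/2$, where a function is still determined by its Gevrey expansion by Nevanlinna's theorem \cite{Sok}. We settle both.

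\begin{sharpthm}
\begin{enumerate}
\item For a nonempty set $\mathfrak M$ of strongly log-convex sequences, the following are equivalent:
\begin{enumerate}
\item the termwise maximum of any finitely many members of $\mathfrak M$ is quasianalytic;
\item the structures $\RR_{\C(M)}$, $M\in\mathfrak M$, have a common o-minimal expansion;
\item they have a common o-minimal expansion with $\RR_{\G^*}$, $\Ran$, $\RR_\Q$ and $(\RR,\exp)$.
\end{enumerate}
\item There are a strongly log-convex quasianalytic $M$ and a function $g$, holomorphic on $\{\re x>0\}$ and real on $(0,\infty)$, such that
\[
\Big|g(x)-\sum_{l<N}c_lx^l\Big|\le C^{N+1}N!\,|x|^N\qquad(\re x>0,\ N\in\NN)
\]
for suitable $C$ and $c_l$, and $(\RR_{\C(M)},g|_{(0,1)})$ is not o-minimal.
\end{enumerate}
\end{sharpthm}

Like \cite{RSS}, we obtain o-minimality from \cite{RS}, and we represent functions by series of holomorphic functions on shrinking domains, an idea due to Tougeron \cite{Tou}. Our domains are cut out by three conditions, one each for $\Q$, $\G^*$ and $\C(M)$. The main work is the quasianalyticity theorem of Section~\ref{sec:one}. It is proved by propagating smallness through these domains along a carefully chosen sequence of scales. In Section~\ref{sec:several} we deduce monomial division; the terms of our series carry no expansions, so this requires an argument of its own. Sections~\ref{sec:subst} and~\ref{sec:omin} verify the remaining axioms of \cite{RS} and prove the Main Theorem. Section~\ref{sec:sharp} proves the Sharpness Theorem.

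\begin{rmks}
(1) Several tools are classical. Quadratic domains come from Ilyashenko \cite{Ily}. Approximation on shrinking strips, and its combination with harmonic measure, go back to Bernstein and Beurling; see \cite[Chapter VII]{Koo}, and \cite{Thi} for a recent use. The operator of Section~\ref{sec:riesz} is Perron's formula for Riesz means. The implication (b)$\Rightarrow$(a) above is a variant of Mandelbrojt's decomposition \cite{Man}, which is also the source of the incompatible pairs in \cite{RSW}.

(2) Strong log-convexity is the standing hypothesis of \cite{RSW}, and we assume nothing more. We do not treat expansions with logarithmic terms, such as those of resonant transition maps.
\end{rmks}

\section{Admissible series in one variable}\label{sec:one}

\subsection{Preliminaries}
Throughout, $p$ ranges over the positive integers. We work in the logarithmic chart $x=e^{-z}$ and write $z=u+iv$. We put $H_a:=\{\re z>a\}$, and $\|g\|_Z$ is the supremum of $|g|$ on $Z$.

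A \textbf{weight} is a nonincreasing sequence $(w_p)$ in $(0,1]$ such that
\begin{itemize}
\item[(W1)] $p^{-1}\log(1/w_p)$ is nonincreasing and tends to $0$;
\item[(W2)] $\sum_p w_p/p=\infty$.
\end{itemize}
We fix a weight; the one attached to $M$ is defined in Section~\ref{sec:omin}. For $A\ge1$ and $\theta>\pi/2$, let $U_p=U_p(A,\theta)$ be the set of all $z$ satisfying
\begin{itemize}
\item[(Q)] $u>A(1+\sqrt{|v|})$;
\item[(G)] $u>A\log(1+p)$ \ or \ $|v|<1/A+\theta u/\log(1+p)$;
\item[(C)] $A\min(1,|v|)<w_pe^{u/A}$.
\end{itemize}
We also put
\[
V_p=V_p(A):=\{y\in\CC:\ |\re y|<1/A,\ |\im y|<w_p/A\}.
\]
These open sets shrink when $p$ or $A$ increases or $\theta$ decreases. Their real points form the intervals $(A,\infty)$ and $(-1/A,1/A)$. A point of $U_p$ stays in $U_p$ if $u$ is increased or $|v|$ is decreased. Since $|\im e^{-z}|\le e^{-u}\min(1,|v|)$, we have $e^{-z}\in V_p$ for $z\in U_p$.

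\begin{lemma}\label{domains}
Fix $(A,\theta)$, $\theta'\in(\pi/2,\theta)$, $B\ge1$ and a nonzero $\gamma\in[0,\infty)^l$. For all large $A'$ and all $p$, if $z_1,\dots,z_l\in U_p(A',\theta')$, $|\re\eta|\le B$ and $|\im\eta|\le Bw_p/A'$, then $z:=\sum\gamma_iz_i+\eta$ lies in $U_p(A,\theta)$.
\end{lemma}

\begin{proof}
Dropping the zero entries of $\gamma$ and increasing $B$, assume $l\le B$ and $1/B\le\gamma_i\le B$. Put $q:=\theta'/\theta$ and $L:=\log(1+p)$. For large $A'$,
\[
u\ge q\sum\gamma_iu_i\ge(q/B)\max u_i,\qquad |v|\le\sum\gamma_i|v_i|+Bw_p/A'.
\]
Thus $1+\sqrt{|v|}\le C\max(1+\sqrt{|v_i|})\le C\max u_i/A'$, with $C$ depending only on $B$. This gives (Q).

If some $u_i>A'L$, then $u>AL$. Otherwise $|v|\le(B^2+B)/A'+\theta u/L$. This gives (G).

Finally, $u/A\ge u_i/A'$ for each $i$, so $e^{-u/A}\min(1,|v|)\le(B^2+B)w_p/A'$. This gives (C).
\end{proof}

\begin{df}
Let $(Z_p)$ be a decreasing sequence of open subsets of $\CC^l$. A series $\sum g_p$ is \textbf{admissible on} $(Z_p)$ if each $g_p$ is bounded and holomorphic on $Z_p$, and $\|g_p\|_{Z_p}=O(e^{-cp})$ for some $c>0$. Its sum is a function on $\bigcap Z_p$, and its partial sums are called \textbf{approximants} of this function.
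\end{df}

Equivalently, approximants are bounded holomorphic functions $f_p$ on $Z_p$ with $\|f_{p+1}-f_p\|_{Z_{p+1}}=O(e^{-cp})$. Losing a factor $e^{o(p)}$ does not affect admissibility. By (W1), this applies to every fixed power of $p/w_p$.

\subsection{Riesz means}\label{sec:riesz}
We use the Phragm\'en--Lindel\"of principle in the following form.
\begin{itemize}
\item[(PL)] If $G$ is bounded and holomorphic on $H_0$, and $G(\zeta)=O(e^{-\gamma\zeta})$ for real $\zeta\to\infty$, then $|G(\zeta)|\le\|G\|_{H_0}e^{-\gamma\re\zeta}$ on $H_0$.
\end{itemize}
(Apply the usual principle to $Ge^{\gamma\zeta}$ in two quadrants, then in the half-plane.)

Let $0<\alpha<\beta$, and let $G$ be bounded and holomorphic on some $H_a$. Define $P=P_{\alpha,\beta}$ by
\[
PG(\zeta):=\frac1{2\pi i}\int_{\re\eta=b}\Lambda(\eta-\zeta)G(\eta)\,d\eta,\qquad
\Lambda(\xi):=\frac{e^{\beta\xi}-e^{\alpha\xi}}{(\beta-\alpha)\xi^2},
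\]
where $b>\max(a,\re\zeta)$. By Cauchy's theorem, $PG$ is an entire function independent of $b$. The only pole of $\Lambda$ is a simple pole at $0$ with residue $1$. For real $d\ne0$ we have
\begin{equation}\label{kernel}
\frac1{2\pi}\int_{\re\xi=d}|\Lambda(\xi)|\,|d\xi|\le\frac{e^{\max(\alpha d,\beta d)}}{(\beta-\alpha)|d|}.
\end{equation}
Letting $b\to\infty$, we see that
\begin{equation}\label{kill}
PG=0\quad\text{if } G=O(e^{-\gamma\re\zeta})\text{ on }H_a\text{ for some }\gamma>\beta.
\end{equation}

To transfer $P$ to $U_p(A,\theta)$, put $B:=3A$ and
\[
\phi(\zeta):=(\sqrt\zeta+B)^2,\qquad a_p:=A\log\big(2A(1+p)/w_p\big)\ge1.
\]
The sequence $a_p$ is nondecreasing, and $a_p/p$ decreases to $0$. Let $\zeta\in H_0$ and $s:=\re\sqrt\zeta$. Then $z=\phi(\zeta)$ satisfies $u\ge\re\zeta+B(s+B)$ and $\sqrt{|v|}\le2(s+B)$. Hence $z$ satisfies (Q), and $\phi(H_{a_p})\subseteq U_p$. Moreover, $\phi$ maps $(0,\infty)$ into $(A,\infty)$.

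\begin{lemma}\label{riesz}
Let $g$ be holomorphic on $U_p$ with $|g|\le1$. Put $G:=g\circ\phi$ and $C_0:=1+1/(\beta-\alpha)$. For $\zeta\in H_0$ we have
\begin{align}
|PG(\zeta)|&\le C_0e^{\beta a_p},\label{low}\\
|G(\zeta)-PG(\zeta)|&\le C_0e^{3\beta a_p}e^{-\alpha\re\zeta}\quad\text{if }\phi(\zeta)\in U_p.\label{high}
\end{align}
\end{lemma}

\begin{proof}
Taking $b=\re\zeta+a_p$ and using \eqref{kernel} gives $|PG(\zeta)|\le e^{\beta a_p}/(\beta-\alpha)$. This proves \eqref{low}, and it also proves \eqref{high} when $\re\zeta\le2a_p$.

If $\re\zeta>2a_p$, move the line of integration to the left, across the pole, and let it tend to $\re\eta=a_p$. The residue is $G(\zeta)$, and \eqref{kernel} bounds the remaining integral by $e^{-\alpha(\re\zeta-a_p)}/(\beta-\alpha)$.
\end{proof}

Now let $g=\sum g_p$ be admissible on $(U_p\times Z_p)$, and put $Z:=\bigcap Z_p$. Applying $P$ in the first variable, we set
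\[
g^\flat(\zeta,y):=\sum_pP\big(g_p(\phi(\cdot),y)\big)(\zeta)\qquad(\zeta\in H_0,\ y\in Z).
\]
By \eqref{low}, this series is admissible on $(H_0\times Z_p)$.

\begin{prop}[Splitting]\label{split}
\begin{enumerate}
\item If $y\in Z$ and $g(u,y)=O(e^{-\gamma u})$ as $u\to\infty$ for some $\gamma>\beta$, then $g^\flat(\cdot,y)=0$. In particular, for fixed $A$, $\alpha$ and $\beta$, the function $g^\flat(\cdot,y)$ depends only on the germ of $g(\cdot,y)$ at $+\infty$, and it does so linearly.
\item Let $0<\alpha'<\alpha$. There are $A'\ge A$ and an admissible series $h$ on $(U_p(A',\theta)\times Z_p)$ such that $g(u,y)=e^{-\alpha'u}h(u,y)$ for all $u>A'$ and all $y\in Z$ with $g^\flat(\cdot,y)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) We omit $y$ and put $G_p:=g_p\circ\phi$ and $P':=P_{\gamma,\gamma+1}$. By Lemma~\ref{riesz}, $R:=\sum P'G_p$ converges uniformly on $H_0$, and $R-g\circ\phi=O(e^{-\gamma\zeta})$ for real $\zeta$. Since $\phi(\zeta)>\zeta$, we get $R=O(e^{-\gamma\zeta})$ for real $\zeta$. So $PR=0$ by (PL) and \eqref{kill}. On the other hand, \eqref{high} and \eqref{kill} give $PG_p=PP'G_p$. Hence $g^\flat=PR=0$.

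(2) Put $\psi(z):=(\sqrt z-B)^2$. On $U_1(A',\theta)$ we have $|\sqrt z|\le\sqrt u+\sqrt{|v|}\le2u/\sqrt{A'}$. So for large $A'$ we have $\re\psi(z)\ge(\alpha'/\alpha)u$ and $\phi(\psi(z))=z$ on this set. By \eqref{high}, the functions $h_p:=e^{\alpha'z}\big(g_p-(PG_p)\circ\psi\big)$ form the required series.
\end{proof}

Choosing $\alpha$ and $\beta$ suitably, we obtain:

\begin{cor}\label{factor}
Let $0<\gamma'<\gamma$. There are $A'$ and an admissible series $h$ on $(U_p(A',\theta)\times Z_p)$ such that $g(u,y)=e^{-\gamma'u}h(u,y)$ for all $u>A'$ and all $y\in Z$ for which $g(u,y)=O(e^{-\gamma u})$. \qed
\end{cor}

No uniformity in $y$ is assumed here, and the sets $Z_p$ are not shrunk.

\subsection{Quasianalyticity}

\begin{thm}[Quasianalyticity]\label{qa}
Let $g=\sum g_p$ be admissible on $(U_p(A,\theta))$. If $g(u)=O(e^{-Nu})$ as $u\to\infty$ for every $N$, then $g=0$ on $[2A+2,\infty)$.
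\end{thm}

The proof occupies the rest of this section. After multiplying $g$ by a constant, we have $\sum_{q>p}\|g_q\|_{U_q}\le e^{-cp}$ for all $p\ge0$, with $0<c\le1$. Thus the approximants $f_p$ satisfy $|f_p|\le1$ on $U_p$ and $|g-f_p|\le e^{-cp}$ on $(A,\infty)$. Put
\[
W(L):=w_{\lfloor e^L\rfloor},\qquad\kappa:=\log(16/c).
\]
For $b>A$ and $L\ge0$, call the pair $(b,L)$ \textbf{small} if
\[
|g|\le\exp(-e^L)\quad\text{on }[b,\infty).
\]
Smallness is preserved if $b$ is increased or $L$ is decreased. We have to show that $(2A+2,L)$ is small for every $L$. The next lemma decreases $b$ at the expense of $L$.

\begin{lemma}\label{propagate}
Let $(b,L)$ be small, $b'\le b$ and $h>0$. Suppose that $a:=b'-h$ satisfies
\begin{equation}\label{strip}
a\ge A(1+\sqrt h),\quad h\le1/A+\theta a/L,\quad A\min(1,h)\le W(L)e^{a/A}.
\end{equation}
If $L':=L-\pi(b-b')/(2h)-\kappa\ge0$, then $(b',L')$ is small.
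\end{lemma}

\begin{proof}
Put $p:=\lfloor e^L\rfloor-1\ge e^L/2$. By \eqref{strip}, the half-strip $S:=\{u>a,\ |v|<h\}$ lies in $U_p$. On $[b,\infty)$ we have $|f_p|\le2\exp(-ce^L/2)\le\exp(-ce^L/4)$.

The function $\xi(z):=\sinh(\pi(z-a)/(2h))$ maps $S$ conformally onto $H_0$. So the harmonic measure of $[b,\infty)$ in $S\setminus[b,\infty)$, at a point $u\in[b',b)$, equals
\[
\frac2\pi\arcsin\frac{\xi(u)}{\xi(b)}\ge\frac2\pi(1-e^{-\pi})e^{-\pi(b-u)/(2h)}\ge\frac12e^{-\pi(b-b')/(2h)}.
\]
The two-constants theorem gives $|f_p|\le\exp(-2e^{L'})$ on $[b',\infty)$. The same bound holds for $|g-f_p|$, and $2\exp(-2e^{L'})\le\exp(-e^{L'})$.
\end{proof}

Call $L_0$ \textbf{good} if $W(L_0)\ge L_0^{-2}$. We first turn flatness into a quantitative estimate at good scales.

\begin{lemma}\label{start}
For all large good $L_0$, the pair $(40AL_0,L_0/2)$ is small.
\end{lemma}

\begin{proof}
Let $p:=\lfloor e^{L_0}\rfloor$ and $N:=cp/(12a_p)$. For large $L_0$ we have $a_p\le2AL_0$ and $N\ge1$. Since $a_q$ is nondecreasing and $a_q/q$ is nonincreasing, $6Na_q\le c(p+q)/2$ for all $q$. Therefore
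\[
\Theta:=\sum_q\|g_q\|_{U_q}e^{6Na_q}\le Ce^{cp/2},
\]
with $C$ independent of $p$. Form $g^\flat$ with $P=P_{N,2N}$. By Lemma~\ref{riesz}, $|g^\flat|\le2\Theta$ on $H_0$, and $|g\circ\phi-g^\flat|\le2\Theta e^{-N\zeta}$ for $\zeta>0$. As $g$ is flat, (PL) applies to $g^\flat$ with $\gamma=N$. Hence $|g(\phi(\zeta))|\le4\Theta e^{-N\zeta}$ for $\zeta>0$, and this is at most $4Ce^{-cp}$ when $\zeta\ge18a_p$. For large $L_0$ we have $\phi(18a_p)\le40AL_0$ and $4Ce^{-cp}\le\exp(-e^{L_0/2})$.
\end{proof}

The next step is where $\theta>\pi/2$ is used. It makes $b/L$ as small as we like while losing only a constant factor in $L$.

\begin{lemma}\label{cone}
For every $\eta>0$ there is $\rho\in(0,1)$ such that $(\eta\rho L_0,\rho L_0)$ is small for all large good $L_0$.
\end{lemma}

\begin{proof}
Choose $s\in(0,1/2)$ and $\gamma$ with $\pi/(2\theta(1-2s))<\gamma<1$. Fix $J$ such that $80A\big((1-s)/(1-\gamma s)\big)^J\le\eta$. Starting from Lemma~\ref{start}, we pass $J$ times from a small pair $(b,L)$ to the pair $((1-s)b,(1-\gamma s)L)$.

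To justify this step, apply Lemma~\ref{propagate} with $b':=(1-s)b$ and $h:=\theta(1-2s)b/L$. Throughout the process, $b$ and $L$ are bounded below by fixed multiples of $L_0$, and we have $L\le L_0$ and $h\le80A\theta$. So for large $L_0$ we have $a\ge(1-2s)b$, which gives the second condition of \eqref{strip}. The other two hold because $h$ is bounded and $W(L)\ge L_0^{-2}$. Finally,
\[
L'=L-\frac{\pi sL}{2\theta(1-2s)}-\kappa\ge(1-\gamma s)L
\]
for large $L_0$. The lemma follows with $\rho:=(1-\gamma s)^J/2$.
\end{proof}

From now on we fix
\[
\eta:=\frac1{8A(\kappa+2)},\qquad b_*:=2A+2,\qquad\xi_*:=e^{-b_*/A},
\]
and we take $\rho$ from Lemma~\ref{cone}.

\begin{lemma}\label{halve}
Let $(b,L)$ be small, with $b\le\eta L$ and $L\ge2\kappa+4$. Then there is a small pair $(b',L/2)$ with
\[
e^{-b'/A}\ge\min\Big(\xi_*,\ e^{-b/A}+\frac{\eta LW(L)}{9A}\Big).
\]
\end{lemma}

\begin{proof}
Let $(\tilde b,\tilde L)$ be small, with $\tilde b>b_*$ and $\kappa+2\le\tilde L\le L$. Put
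\[
h:=A^{-1}\min\big(1,W(L)e^{(\tilde b-2)/A}\big).
\]
Then $a:=\tilde b-2h\ge\tilde b-2\ge2A$, so \eqref{strip} holds with $\tilde L$ in place of $L$. Hence $(\tilde b-h,\tilde L-\kappa-2)$ is small.

Starting from $(b,L)$, perform this step $\lfloor L/(2\kappa+4)\rfloor\ge2A\eta L$ times. The second entry stays at least $L/2$. If the first entry becomes at most $b_*$, we stop and are done. Otherwise, at most $Ab\le A\eta L$ of the steps have $h=1/A$. Each of the remaining steps, of which there are at least $A\eta L$, increases $e^{-\tilde b/A}$ by at least
\[
e^{-\tilde b/A}h/A=W(L)e^{-2/A}/A^2\ge W(L)/(9A^2).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{qa}]
Put $\mu_k:=2^kW(2^k)$. By (W2) and monotonicity, $\sum\mu_k=\infty$. Hence there are arbitrarily large $K$ at which the partial sum of $\sum_{k\ge1}(\mu_k-k^{-2})$ exceeds all earlier partial sums. For such $K$,
\begin{equation}\label{record}
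s_k:=\sum_{k<j\le K}\mu_j\ge(k+1)^{-2}\qquad(1\le k<K).
\end{equation}
In particular $\mu_K\ge K^{-2}$, so $2^K$ is good if $K\ge4$.

Put $L_k:=\rho2^k$ and $c_1:=\eta\rho/(9A)$. Then $\eta L_kW(L_k)/(9A)\ge c_1\mu_k$. Choose $k_0\ge1$, independently of $K$, such that
\begin{equation}\label{room}
L_k\ge2\kappa+4\quad\text{and}\quad\min\big(\xi_*,c_1(k+1)^{-2}\big)\ge e^{-\eta L_k/A}\qquad(k\ge k_0).
\end{equation}
Let $K$ be large and satisfy \eqref{record}, and put $s_K:=0$. We claim that for $k=K,\dots,k_0$ there is a small pair $(b_k,L_k)$ with
\[
b_k\le\eta L_k\qquad\text{and}\qquad e^{-b_k/A}\ge\min(\xi_*,c_1s_k).
\]
For $k=K$ this is Lemma~\ref{cone}. Given $b_k$ with $k>k_0$, Lemma~\ref{halve} yields $b_{k-1}$ satisfying the second inequality. The first then follows from \eqref{record} and \eqref{room}. This proves the claim.

For fixed $k\ge k_0$, we have $s_k\to\infty$ as $K\to\infty$. So $(b_*,L_k)$ is small for every $k\ge k_0$, and $g=0$ on $[b_*,\infty)$.
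\end{proof}

\section{Admissible germs in several variables}\label{sec:several}

\subsection{Generalized power series and expansions}
Let $x=(x_1,\dots,x_m)$ and $y=(y_1,\dots,y_n)$, with corresponding indeterminates $X$ and $Y$. In this section and the next, germs are germs at $0$ of real functions on $(0,\infty)^m\times\RR^n$. We write $\|\cdot\|$ for the maximum norm and $\partial_i$ for $x_i\,\partial/\partial x_i$.

The algebra $\Ser$ consists of the series $F=\sum a_\nu(X,Y)^\nu$ with support in $\Delta^m\times\NN^n$ for some well-ordered $\Delta\subseteq[0,\infty)$. Such a support has finitely many minimal elements, and the additive monoid generated by $\Delta$ is well-ordered \cite[Section 4]{DS98}. We write $|\nu|:=\sum\nu_i$. The least $|\nu|$ in the support is $\ord F$, and $F_{<N}$ is the sum of the terms with $|\nu|<N$. The series \textbf{converges} if $\sum|a_\nu|r^{|\nu|}<\infty$ for some $r>0$. We identify a convergent series with its sum, which is $O(\|(x,y)\|^{\ord F})$.

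\begin{df}
The series $F$ is an \textbf{expansion} of the germ $f$ if, for every $N$, there is a convergent $G$ with $\ord(F-G)\ge N$ and $f-G=O(\|(x,y)\|^N)$. In this case one may take $G=F_{<N}$.
\end{df}

Expansions are clearly compatible with sums and products.

\begin{lemma}\label{unique}
A germ $f$ has at most one expansion, denoted by $Tf$. If $Tf$ exists and $f=O(x_1^\alpha)$, then $X_1^\alpha$ divides $Tf$.
\end{lemma}

\begin{proof}
Let $F\ne0$ be an expansion of $f$. For $\gamma\in(0,\infty)^{m+n}$ outside finitely many hyperplanes, $\gamma\cdot\nu$ attains its minimum $d$ on the support of $F$ at a single point $\nu_0$. Apply dominated convergence to $F_{<N}$, where $N\min\gamma_i>d$. This gives $f(t^{\gamma_1},\dots,t^{\gamma_{m+n}})\sim a_{\nu_0}t^d$ as $t\to0^+$. So $f\ne0$, which proves uniqueness.

If the support contains some $\nu$ with $\nu_1<\alpha$, take $\gamma_1$ large and the other $\gamma_i$ in $[1,2]$. Then $d\le\gamma\cdot\nu<\gamma_1\alpha$, so $f$ is not $O(x_1^\alpha)$.
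\end{proof}

\subsection{Admissible germs}
Put $D_p(A,\theta):=U_p(A,\theta)^m\times V_p(A)^n$.

\begin{df}
A germ $f$ belongs to $\B_{m,n}$ if, for some $(A,\theta)$, the function $(z,y)\mapsto f(e^{-z_1},\dots,e^{-z_m},y)$ is the sum of an admissible series on $(D_p(A,\theta))$ at all real points of these domains. We let $\E_{m,n}$ be the set of germs in $\B_{m,n}$ that have an expansion.
\end{df}

We often omit the indices. By symmetrizing, we always take the approximants $f_p$ to be real at real points. Products of approximants are approximants, so $\B$ and $\E$ are algebras of bounded germs. Both contain all convergent series.

Let $\theta'\in(\pi/2,\theta)$ and let $A'$ be large. By Lemma~\ref{domains}, $D_p(A,\theta)$ contains the polydisk of radius $w_p/A'$ around each point of $D_p(A',\theta')$. By Cauchy's estimates and (W1), all derivatives of the $f_p$ with respect to $(z,y)$ are therefore approximants on the smaller domains. Thus germs in $\B$ are smooth, and $\B$ is stable under $\partial_i$ and $\partial/\partial y_j$. We may and do assume that the derivatives of order at most two of the $f_p$ are bounded on $D_p$, uniformly in $p$.

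\begin{lemma}\label{deriv}
$\E$ is stable under $\partial_i$ and $\partial/\partial y_j$, and $T$ commutes with these operators.
\end{lemma}

\begin{proof}
Let $N\ge2$, $r:=f-(Tf)_{<N}\in\B$ and $s:=\|(x,y)\|$. Then $r=O(s^N)$, and the second derivatives of $r$ in $(z,y)$ are bounded. Comparing a first derivative with the difference quotient of step $s^{N/2}$ shows that it is $O(s^{N/2})$. Derivatives of convergent series converge, and $N$ is arbitrary.
\end{proof}

\begin{prop}[Quasianalyticity]\label{inj}
The map $T:\E_{m,n}\to\Ser$ is an injective algebra homomorphism.
\end{prop}

\begin{proof}
Suppose $Tf=0$, with $f$ represented on $(D_p(A,\theta))$. For $c\in(0,1]^m\times[-1,1]^n$, the function $t\mapsto f(e^{-t}c)$ is the sum of an admissible series on $(U_p(A,\theta))$, and it is $O(e^{-Nt})$ for all $N$. By Theorem~\ref{qa}, it vanishes at $t=2A+2$. As $c$ is arbitrary, $f=0$.
\end{proof}

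\subsection{Monomial division}
An expansion controls $f$ only as all variables tend to $0$ together. Division by a power of $x_1$ requires control along the whole face $x_1=0$. The following lemma provides it.

\begin{lemma}\label{weakdiv}
If $f\in\E_{m,n}$, $X_1^\gamma$ divides $Tf$ and $0<\gamma'<\gamma$, then $f\in x_1^{\gamma'}\B_{m,n}$.
\end{lemma}

\begin{proof}
Choose $\gamma'<\alpha'<\alpha<\beta<\gamma$. By Corollary~\ref{factor}, it suffices to show that $f=O(x_1^{\alpha'})$ for each fixed small value of the other variables.

For $c\in(0,1]^{m-1}\times[-1,1]^n$, put
\[
k(z,t):=f(e^{-z-t},e^{-t}c).
\]
By Lemma~\ref{domains}, $k$ is the sum of an admissible series on $(U_p(A_1,\theta_1)^2)$, where $A_1$ and $\theta_1$ do not depend on $c$. Below, ${}^\flat$ is formed in the variable $z$, with the data $A_1$, $\alpha$ and $\beta$.

Let $N>1$, and put $G(z,t):=(Tf)_{<N}(e^{-z-t},e^{-t}c)$. For some $A_2\ge A_1$, this function is bounded and holomorphic on $H_0\times H_{A_2}$. It is $O(e^{-\gamma z})$ for real $z$, so $G^\flat=0$ by Proposition~\ref{split}(1).

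For each real $z>A_1$, we have $k-G=O(e^{-Nt})$. Apply Corollary~\ref{factor} in the variable $t$, with $z$ as the parameter. We get
\[
k(z,t)=G(z,t)+e^{-(N-1)t}h(z,t)\qquad(z>A_1,\ t>A_3),
\]
where $h$ is admissible on $(U_p(A_1,\theta_1)\times U_p(A_3,\theta_1))$. The domain of $z$ has not changed, so $h^\flat$ is defined and bounded. By Proposition~\ref{split}(1),
\[
k^\flat(\zeta,t)=e^{-(N-1)t}h^\flat(\zeta,t)=O(e^{-(N-1)t}).
\]

This holds for every $N$. For fixed $\zeta$, the function $k^\flat(\zeta,\cdot)$ is the sum of an admissible series on $(U_p(A_1,\theta_1))$. So Theorem~\ref{qa} gives $k^\flat(\cdot,t_0)=0$ for $t_0:=2A_1+2$. By Proposition~\ref{split}(2), $k(z,t_0)=O(e^{-\alpha'z})$. Since $t_0$ does not depend on $c$, we are done.
\end{proof}

\begin{prop}[Monomial division]\label{div}
Let $f\in\E_{m,n}$, and suppose that $X_1^\alpha$ divides $Tf$, where $\alpha\ge0$. Then $g:=f/x_1^\alpha$ belongs to $\E_{m,n}$, and $Tg=Tf/X_1^\alpha$. Moreover, $\partial_1g=O(x_1^\delta)$ for some $\delta>0$.
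\end{prop}

\begin{proof}
By well-ordering, there is $\delta>0$ such that no exponent of $X_1$ in $Tf$ lies in $(\alpha,\alpha+2\delta)$. By Lemma~\ref{deriv}, $X_1^{\alpha+2\delta}$ divides $T(\partial_1f-\alpha f)$. So Lemma~\ref{weakdiv} gives $\partial_1g=x_1^\delta k$ with $k\in\B$.

Since $U_p$ is stable under positive translations, the germ
\[
\tilde k(x,y):=\int_0^1s^{\delta-1}k(sx_1,x_2,\dots,x_m,y)\,ds
\]
belongs to $\B$. The difference $g-x_1^\delta\tilde k$ does not depend on $x_1$. Evaluating it at a fixed small $x_1>0$ shows that it belongs to $\B$. Hence $g\in\B$.

It remains to find the expansion. Let $r:=g-(Tf)_{<N}/x_1^\alpha$ and $s:=\|(x,y)\|$. Then $r=O(s^Nx_1^{-\alpha})$ and $\partial_1r=O(x_1^\delta)$. Fix $K\ge1$. If $x_1\ge s^K$, then $r=O(s^{N-K\alpha})$. If $x_1<s^K$, compare $r$ with its value at $x_1=s^K$ to get $r=O(s^{N-K\alpha}+s^{K\delta})$. Choosing first $K$ and then $N$ large shows that $Tf/X_1^\alpha$ is an expansion of $g$.
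\end{proof}

\begin{cor}\label{restrict}
Let $f\in\E_{m,n}$.
\begin{enumerate}
\item The germ $f$ extends continuously to a neighbourhood of $0$ in $[0,\infty)^m\times\RR^n$. Its restrictions to $x_i=0$ and to $y_j=0$ belong to $\E$, and $T$ commutes with these restrictions.
\item $Y_1$ divides $Tf$ if and only if $f$ vanishes on $y_1=0$. In this case $f/y_1\in\E_{m,n}$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) Apply Proposition~\ref{div} with $\alpha=0$ to each $x_i$. Then $\partial_if=O(x_i^\delta)$, and the derivatives in $y$ are bounded, so $f$ is uniformly continuous. Its restriction to $x_1=0$ is the germ $f-x_1^\delta\tilde k\in\B$ of the preceding proof, and the same argument applies to each $x_i$. For $y_j=0$, restrict the approximants. The estimates defining an expansion pass to the restrictions by continuity.

(2) The equivalence follows from (1) and Proposition~\ref{inj}. The quotient is $\int_0^1(\partial f/\partial y_1)(x,sy_1,y_2,\dots,y_n)\,ds$. It belongs to $\B$ because $V_p$ is convex. Its expansion is obtained by integrating the estimates of Lemma~\ref{deriv}.
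\end{proof}

\section{Substitutions}\label{sec:subst}

To substitute a germ for a $y$-variable, we need approximants whose values lie in the thin rectangles $V_p$. Monomial division supplies them.

\begin{lemma}\label{thin}
Let $h\in\E_{m,n}$ with $h(0)=0$. There are approximants $h_p$ of $h$ on some $(D_p(A,\theta))$, and constants $C,\delta>0$, such that
\begin{align}
|h_p|&\le C\Big(\sum e^{-\delta u_i}+\sum|y_j|\Big),\label{t1}\\
|\im h_p|&\le C\Big(\sum e^{-\delta u_i}\min(1,|v_i|)+\sum|\im y_j|\Big),\label{t2}\\
\Big|\frac{\partial h_p}{\partial y_l}-\frac{\partial h}{\partial y_l}(0)\Big|&\le C\Big(\sum e^{-\delta u_i}+\sum|y_j|\Big)+o(1)\quad\text{as }p\to\infty.\label{t3}
\end{align}
In particular, there is $C'$ such that $|h_p|\le C'/A'$ and $|\im h_p|\le C'w_p/A'$ on $D_p(A',\theta)$, for all large $A'$ and all $p$.
\end{lemma}

\begin{proof}
By Corollary~\ref{restrict} and Proposition~\ref{div}, $h=h|_{x_1=0}+x_1^\delta k$ for some $\delta>0$, with both $h|_{x_1=0}$ and $k$ in $\E$. Apply this to both germs in the variable $x_2$, and so on. After decreasing $\delta$, we obtain
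\[
h=\sum_{I\subseteq\{1,\dots,m\}}\Big(\prod_{i\in I}x_i^\delta\Big)k_I,
\]
where $k_I\in\B$ depends only on $y$ and the $x_i$ with $i\in I$. Choose approximants $k_{I,p}$ in these same variables. As $k_\emptyset(0)=0$, we may subtract constants to arrange $k_{\emptyset,p}(0)=0$. Put $h_p:=\sum_I\big(\prod_{i\in I}e^{-\delta z_i}\big)k_{I,p}$.

Every term that involves $z_i$ is $O(e^{-\delta u_i})$, and so are its first derivatives. Together with the bounds on the derivatives of $k_{\emptyset,p}$, this gives \eqref{t1} and \eqref{t3}. For \eqref{t2}, replace the variables by their real parts one at a time. Replacing $z_i$ changes $h_p$ by $O(e^{-\delta u_i}\min(1,|v_i|))$, replacing $y_j$ changes it by $O(|\im y_j|)$, and the final value is real.

The last assertion follows from \eqref{t1}, \eqref{t2} and (C) as soon as $A'\ge\max(A,1/\delta)$.
\end{proof}

Let $(x',y')$ be variables of type $(m',n')$. A \textbf{substitution} is a germ of a map $\sigma$ given by
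\begin{equation}\label{sigma}
x_i=(x')^{\gamma_i}(\lambda_i+k_i),\qquad y_j=h_j,
\end{equation}
where $\gamma_i\in[0,\infty)^{m'}$ is nonzero, $\lambda_i>0$, and $k_i,h_j\in\E_{m',n'}$ vanish at $0$. Let $T\sigma$ be obtained by replacing each $k_i$ and $h_j$ by its expansion. The binomial series and Neumann's lemma define a homomorphism $F\mapsto F\circ T\sigma$ of formal series, as in \cite[Section 3]{RSS}.

\begin{prop}\label{subst}
If $f\in\E_{m,n}$, then $f\circ\sigma\in\E_{m',n'}$ and $T(f\circ\sigma)=Tf\circ T\sigma$.
\end{prop}

\begin{proof}
Let $f_p$ be approximants of $f$ on $(D_p(A,\theta))$, and take $k_{i,p}$ and $h_{j,p}$ from Lemma~\ref{thin}. Define $\sigma_p(z',y')=(z,y)$ by
\[
z_i:=\gamma_i\cdot z'+\eta_{i,p},\qquad\eta_{i,p}:=-\log(\lambda_i+k_{i,p}),\qquad y_j:=h_{j,p}.
\]
Fix $\theta'>\pi/2$ close to $\pi/2$. There is $B$ such that, for all large $A'$, we have $|\re\eta_{i,p}|\le B$, $|\im\eta_{i,p}|\le Bw_p/A'$ and $h_{j,p}\in V_p(A)$ on $D_p(A',\theta')$. By Lemma~\ref{domains}, $\sigma_p$ maps $D_p(A',\theta')$ into $D_p(A,\theta)$ for large $A'$.

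The conditions on $\eta_{i,p}$ and $h_{j,p}$ are convex. So at each point of $D_{p+1}(A',\theta')$, the segment from $\sigma_p$ to $\sigma_{p+1}$ lies in $D_p(A,\theta)$. Its length is $O(e^{-cp})$, and the $f_p$ have bounded derivatives. Hence the $f_p\circ\sigma_p$ are approximants of $f\circ\sigma$.

For the expansion, put $s:=\|(x',y')\|$. Choose $\epsilon\in(0,1]$ such that all components of $T\sigma$ have order at least $\epsilon$; then $\|\sigma\|=O(s^\epsilon)$. Let $G:=(Tf)_{<N}$, and let $\sigma_N$ be obtained from $\sigma$ by replacing $k_i$ and $h_j$ by $(Tk_i)_{<N}$ and $(Th_j)_{<N}$. Then $G\circ\sigma_N$ is a convergent series, and $\ord(Tf\circ T\sigma-G\circ\sigma_N)\ge\epsilon N$. We have $f\circ\sigma-G\circ\sigma=O(s^{\epsilon N})$. Since the $\partial_iG$ and $\partial G/\partial y_j$ are bounded, we also have $G\circ\sigma-G\circ\sigma_N=O(s^N)$. As $N$ is arbitrary, the result follows.
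\end{proof}

\begin{prop}[Implicit functions]\label{implicit}
Let $f(x,y,t)\in\E_{m,n+1}$ satisfy $f(0)=0$ and $(\partial f/\partial t)(0)\ne0$. Then there is $g\in\E_{m,n}$ with $g(0)=0$ and $f(x,y,g(x,y))=0$.
\end{prop}

\begin{proof}
After dividing $f$ by a constant, write $f=t-h$ with $(\partial h/\partial t)(0)=0$. Take $h_p$ from Lemma~\ref{thin}. By \eqref{t3}, there are $A_1$ and $p_0$ such that $|\partial h_p/\partial t|\le1/4$ on $D_p(A_1,\theta)$ for $p\ge p_0$.

Let $R_p$ be the closure of $V_p(2A_1)$, and let $A_2$ be large. For $(z,y)\in D_p(A_2,\theta)$ and $t\in R_p$, apply \eqref{t1} at $(z,y,0)$ and \eqref{t2} at $(z,y,\re t)$. This gives
\[
|h_p|\le C'/A_2+|t|/4,\qquad|\im h_p|\le C'w_p/A_2+|\im t|/4.
\]
So $h_p(z,y,\cdot)$ is a contraction of $R_p$ into itself for $p\ge p_0$. Its fixed point $t_p(z,y)$ is holomorphic, being a uniform limit of iterates, and $|t_{p+1}-t_p|\le2\sup|h_{p+1}-h_p|$. Setting $t_p:=0$ for $p<p_0$, we obtain approximants of a germ $g\in\B$ with $g=h(x,y,g)$.

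Put $s:=\|(x,y)\|$, and choose $\epsilon\in(0,1]$ such that $Th$ and $T(\partial h/\partial t)$ have order at least $\epsilon$. Then $|g|\le2|h(x,y,0)|=O(s^\epsilon)$. Define $g^{(0)}:=0$ and $g^{(j+1)}:=h(x,y,g^{(j)})$. These germs belong to $\E$ by Proposition~\ref{subst}, and they are $O(s^\epsilon)$. By induction, the mean value theorem gives $g-g^{(j)}=O(s^{j\epsilon^2})$. Its formal counterpart gives $\ord(Tg^{(j+1)}-Tg^{(j)})\ge j\epsilon^2$. All exponents of the $X_i$ in these series lie in the well-ordered monoid generated by those in $Th$. So the $Tg^{(j)}$ converge to an element of $\Ser$, which is an expansion of $g$.
\end{proof}

\section{Closure properties and o-minimality}\label{sec:omin}

For a polyradius $r$, put $\hat I_{m,n,r}:=\prod_{i\le m}[0,r_i)\times\prod_{j\le n}(-r_{m+j},r_{m+j})$. For a function $f$ on this box and a point $a$ of it, let $f_a$ be the germ of $f(a+\cdot)$ at $0$. In $f_a$, the $x_i$ with $a_i=0$ count as $x$-variables, and all other variables count as $y$-variables.

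A \textbf{generalized quasianalytic class} \cite[Proviso 1.20]{RS} consists of algebras $\A_{m,n,r}$ of functions that are continuous on $\hat I_{m,n,r}$ and $C^1$ in its interior, with algebras of germs $\A_{m,n}$. In the case where all real exponents are allowed, the axioms are as follows.
\begin{itemize}
\item[(A1)] The algebras contain the coordinate functions, and each member extends to a member on a larger box. They are stable under restriction, rescaling, adding variables, permuting the $x_i$, regarding $y$-variables as $x$-variables, and setting $x_m=0$.
\item[(A2)] If $f\in\A_{m,n,r}$, then every $f_a$ belongs to the corresponding algebra of germs.
\item[(A3)] There are injective algebra homomorphisms $T:\A_{m,n}\to\Ser$, compatible with adding variables.
\item[(A4)] The algebras of germs contain $x_1^\alpha$ for $\alpha\ge0$. They are stable, compatibly with $T$, under ramifications $x_1\mapsto x_1^\alpha$, permutations of the $x_i$, setting $x_m=0$, composition and implicit functions in the $y$-variables, blow-up charts, and division by any monomial that divides the series.
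\end{itemize}
The blow-up charts \cite[Definition 1.13]{RS} are polynomial maps of the form \eqref{sigma}. The structure $\RR_\A$ is the expansion of the real field by the functions of $\A$, restricted to unit boxes and extended by $0$. Its language is $\la_\A$ \cite[Definition 1.21]{RS}.

\begin{fact}\label{RSfact}
Let $\A$ be such a class. Then $\RR_\A$ is model complete, o-minimal and polynomially bounded, with field of exponents $\RR$. It has quantifier elimination once symbols for the reciprocal and for roots are added \cite[Theorems A and B]{RS}. If $\A$ contains the restricted exponential, then $(\RR_\A,\exp)$ is model complete and o-minimal, with quantifier elimination in $\la_\A\cup\{\exp,\log\}$ \textup{(}\cite[Theorem B]{DS00}, applied as in \cite{RSS}\textup{)}.
\end{fact}

\subsection*{The class $\A$}
We let $\A_{m,n,r}$ consist of the restrictions to $\hat I_{m,n,r}$ of the continuous functions $f$ on some $\hat I_{m,n,r'}$, with $r'>r$, such that $f_a\in\E$ for every $a\in\hat I_{m,n,r'}$.

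\begin{prop}\label{gqc}
For every weight, $\A$ is a generalized quasianalytic class.
\end{prop}

\begin{proof}
Axiom (A2) and the statements on restriction and extension hold by definition. The coordinate functions and the $x_1^\alpha$ are given by convergent series at every point. Axiom (A3) is Proposition~\ref{inj}. For the remaining operations, Sections~\ref{sec:several} and~\ref{sec:subst} give membership in $\E$ and compatibility with $T$ at the origin. We have to check membership in $\E$ at the other points $a$.

Let $\sigma$ be as in \eqref{sigma}, with $k_i$ and $h_j$ in $\A$ and $\lambda_i+k_i>0$. Put $b:=\sigma(a)$. If $i\le m$ and $b_i=0$, then the $i$-th component of $\sigma(a+\cdot)-b$ is a nonconstant monomial in the $x$-variables at $a$, times an element of $\E$ that is positive at $0$. All other components are elements of $\E$ vanishing at $0$. So this map is again a substitution, and $(f\circ\sigma)_a\in\E$ by Proposition~\ref{subst}. This covers rescaling, adding or permuting variables, turning $y$-variables into $x$-variables, ramifications, composition and blow-up charts.

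Setting $x_m=0$ is covered by Corollary~\ref{restrict}(1), applied to $f_{(a,0)}$.

Suppose that $X_1^\alpha$ divides $Tf$. Then $f=x_1^\alpha g$ near $0$, with $g$ continuous. If $a_1>0$, then $g_a$ is $f_a$ times an analytic germ. If $a_1=0$, then $f_a=O(x_1^\alpha)$, so $g_a\in\E$ by Lemma~\ref{unique} and Proposition~\ref{div}. Division by $y_1$ is treated in the same way, using Corollary~\ref{restrict}(2).

Finally, let $g$ be the germ of Proposition~\ref{implicit}. It is continuous, and $\partial f/\partial t\ne0$ near $0$. By local uniqueness, $g_a-g(a)$ is the germ that the same proposition provides for $f_{(a,g(a))}$. So $g_a\in\E$.
\end{proof}

Each of the four structures in the Main Theorem is generated by functions on compact boxes. These functions extend past the outer faces of their boxes, and their germs at all points belong to the algebras of germs of the respective construction. By compactness, it suffices to show that these algebras of germs are contained in $\E$.

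\subsection*{Convergent series}
For $\Ran$, the germs in question are convergent series in $\Ser$ \cite[Sections 5 and 6]{DS98}. They belong to $\E$.

\subsection*{Natural supports}
A support is \textbf{natural} if each of its coordinate projections meets every bounded interval in a finite set. The germs of $\Q$ and of $\G^*$ form generalized quasianalytic classes whose series have natural support \cite{KRS,RS,RSS}.

In any such class, the series $F$ attached to a germ $f$ is an expansion in our sense. Indeed, $F_{<N}$ is a finite sum, so $r:=f-F_{<N}$ belongs to the class, and its series has order at least $N$. Let $c\in[0,\infty)^m\times\RR^n$ with $\|c\|=1$. The germ $r(s(c+\xi))$ arises from $r$ by adding an $x$-variable $s$ and composing with blow-up charts. By monomial division, it is $O(s^N)$ for $\xi$ near $0$. The set of all such $c$ is compact, so $r=O(\|(x,y)\|^N)$.

It remains to show that these two classes are contained in $\B$.

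\subsection*{The class $\Q$}
In the logarithmic chart, a germ of $\Q$ extends to a bounded holomorphic function on $\Omega^m\times D^n$. Here $\Omega=\{u>c+C\sqrt{|v|}\}$ is a standard quadratic domain, and $D$ is a disk around $0$ \cite{KRS}. By (Q), this set contains $D_1(A,\theta)$ for large $A$. So the germ is represented by an admissible series with a single term.

\subsection*{The class $\G^*$}
By the definitions in \cite[Section 2]{RSS}, a germ of $\G^*$ is a sum $\sum_{p\ge0}g_p(z,y)$ with $\sum_pr^p\|g_p\|_{S_p\times D^n}<\infty$ for some $r>1$. Here $D$ is a disk around $0$, and $g_p$ is holomorphic on $S_p\times D^n$. The set $S_p$ consists of all $z$ such that $u_i+\mathfrak r_i>0$ for all $i$ and, for every $k\in K$,
\[
\sum k_i|v_i|<\theta_0\qquad\text{or}\qquad\sum k_i(u_i+\mathfrak r_i)>\log(1+p).
\]
The data are a finite set $K\subseteq[0,\infty)^m$, a point $\mathfrak r\in\RR^m$ and a number $\theta_0>\pi/2$.

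Choose $\theta>\pi/2$ and $\epsilon>0$ with $\theta(1+\epsilon)<\theta_0$. We claim that $U_p(A,\theta)^m\subseteq S_p$ for large $A$ and all $p\ge1$. Put $L:=\log(1+p)$, and suppose that the second alternative fails for some $k\in K$. For large $A$ we have $u_i\le(1+\epsilon)(u_i+\mathfrak r_i)$, so $\sum k_iu_i\le(1+\epsilon)L$. Hence $u_i\le AL$ whenever $k_i>0$. By (G),
\[
\sum k_i|v_i|\le\sum k_i/A+\theta(1+\epsilon)<\theta_0.
\]
This proves the claim. After merging $g_0$ with $g_1$, the series is admissible.

\subsection*{The class $\C(M)$}
So far the weight has been arbitrary. Replacing $M_l$ by $ab^lM_l$ does not change $\C(M)$, so we may assume $\bar M_0=1\le\bar M_1$. Then $\bar M_l$ and $\bar M_l^{1/l}$ are nondecreasing. Put
\[
w_p:=\sup_{l\ge1}\big(e^{-p}/\bar M_l\big)^{1/l}\in(0,1].
\]
This sequence is nonincreasing. It satisfies (W1) because
\[
p^{-1}\log(1/w_p)=\inf_{l\ge1}\Big(\frac1l+\frac{\log\bar M_l}{lp}\Big).
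\]
It satisfies (W2) because $w_p/p\ge e^{-1}\bar M_p^{-1/p}/p\ge e^{-2}M_p^{-1/p}$.

\begin{prop}
For this weight, every germ $f$ of class $\C(M)$ in $n$ variables belongs to $\E_{0,n}$.
\end{prop}

\begin{proof}
The Taylor series of $f$ is an expansion, so we only need to show that $f\in\B_{0,n}$. For small $r>0$, consider the periodic function $f(r\sin\varphi_1,\dots,r\sin\varphi_n)$. By Fa\`a di Bruno's formula, its derivatives of order $l$ are bounded by $C^{l+1}l!\,\bar M_{l+j}$ for some $C$ and $j$. So its Fourier coefficients satisfy
\begin{equation}\label{fourier}
|c_\nu|\le C^{l+1}l!\,\bar M_{l+j}\|\nu\|^{-l}\qquad(l\in\NN,\ \nu\in\ZZ^n\setminus\{0\}).
\end{equation}

In the supremum defining $w_p$, each term with $l>p$ is at most $e$ times the term with $l=p$. So there is $l\le p$ with $\bar M_l\le e^{-p}(e/w_p)^l$. This implies $w_p\le e^{1-p/l}$, so $l\ge j$ for large $p$, by (W1). Using \eqref{fourier} with $l-j$ in place of $l$, we get
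\[
|c_\nu|\le Ce^{-p}(e/w_p)^j=e^{-p+o(p)}\qquad\text{for }\|\nu\|\ge N_p:=Cep/w_p.
\]
Put $N_0:=0$ and
\[
g_p(y):=\sum_{N_{p-1}\le\|\nu\|<N_p}c_\nu\exp\Big(i\sum_k\nu_k\arcsin(y_k/r)\Big).
\]
This sum has $e^{o(p)}$ terms. For large $A$, each exponential is bounded on $V_p(A)^n$ by $\exp(2nN_pw_p/(rA))\le e^{p/2}$. So $\sum g_p$ is admissible, and its sum at real points is $f$.
\end{proof}

\begin{proof}[Proof of the Main Theorem and the Main Corollary]
Let $\A$ be the class attached to the weight just defined. Part (1) follows from Proposition~\ref{gqc} and Fact~\ref{RSfact}. Symbols for roots can be omitted, since the roots on the unit interval are in $\la_\A$ and the other values are obtained by taking reciprocals. Part (2) follows from the inclusions proved above.

The class $\A$ contains the restricted exponential. So the Main Corollary follows from Fact~\ref{RSfact} and the definability of $\Gamma$ and $\zeta$ in $(\RR_{\G^*},\exp)$ \cite{RSS}.
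\end{proof}

\section{Sharpness}\label{sec:sharp}

\subsection{Several Denjoy--Carleman classes}

\begin{proof}[Proof of the Sharpness Theorem, part (1)]
The maximum of finitely many strongly log-convex sequences is strongly log-convex, and its class contains each of their classes. A formula involves only finitely many symbols. So (a)$\Rightarrow$(c) follows from the Main Theorem and the Main Corollary. The implication (c)$\Rightarrow$(b) is trivial.

Suppose that (a) fails for $M^1,\dots,M^k$, normalized as in Section~\ref{sec:omin}. Then $\rho_l:=\min_i(\bar M^i_l)^{-1/l}$ is nonincreasing, and $\sum\rho_l/l<\infty$. Put
\[
\omega_i(t):=\sup_l\log(t^l/M^i_l),\qquad\omega:=\min_i\omega_i.
\]
Given $t\ge1$, let $q:=\lceil\sqrt t\rceil$, and choose $i$ attaining the minimum in $\rho_q$. For $l\ge q$ we have $t^l/M^i_l\le(t\rho_q)^l/l!\le e^{t\rho_q}$. For $l<q$ we have $t^l/M^i_l\le t^{\sqrt t}$. Hence
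\[
\omega(t)\le t\rho_{\lceil\sqrt t\rceil}+\sqrt t\log t,\qquad\text{and so}\qquad\int_1^\infty\frac{\omega(t)}{t^2}\,dt<\infty.
\]

As $\omega$ is nondecreasing, the Paley--Wiener construction \cite[Chapter IV]{Koo} applies: every interval supports a nonzero real continuous function $f$ with $\int|\hat f(\xi)|e^{\omega(|\xi|)}d\xi<\infty$. Add small multiples of such functions, supported in infinitely many disjoint closed subintervals of $(0,1)$. We obtain an $f$ with the same integrability property for which $\{f\ne0\}$ has infinitely many components.

Partition $\RR$ into symmetric Borel sets $E_i$ on which $\omega(|\xi|)=\omega_i(|\xi|)$. Let $f_i$ be the inverse Fourier transform of $\hat f\cdot1_{E_i}$. Then $f_i$ is real, and
\[
|f_i^{(l)}|\le M^i_l\int_{E_i}|\hat f(\xi)|e^{\omega_i(|\xi|)}d\xi,
\]
so $f_i\in\C(M^i)$. Since $f=\sum f_i$, condition (b) fails.
\end{proof}

\subsection{The critical opening}
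Let $\Sigma:=\{\re t>-1/2,\ |\im t|<1/2\}$. For $\Phi$ bounded and holomorphic on $\Sigma$, put
\[
\mathsf L\Phi(x):=\int_0^\infty e^{-t}\Phi(tx)\,dt=\frac1x\int_0^\infty e^{-t/x}\Phi(t)\,dt\qquad(x>0).
\]
The first integral defines a smooth function on $[0,\infty)$ with Taylor series $\sum\Phi^{(l)}(0)x^l$. The second is holomorphic for $\re x>0$. If $\Phi$ is entire of exponential type, then $\mathsf L\Phi$ is also analytic at $0$.

On $\Sigma$ we have $|1-e^{-t}|\le1$, because $e^{1/2}<2\cos(1/2)$. So the cut-off functions $\chi_k(t):=1-(1-e^{-t})^k$ satisfy
\[
|\chi_k(t)|\le\min(2,ke^{-\re t})\ \text{ on }\Sigma,\qquad\chi_k(t)=1+O(t^k)\ \text{ at }0.
\]
All functions below are real on the real axis.

\begin{lemma}\label{step}
Let $b$ be analytic near $[0,1]$, with $b=O(x^{n+1})$ at $0$, and let $\epsilon>0$. For all small $s>0$, with $N:=\lceil(n+1)e^{1/s}\rceil$, there are
\begin{enumerate}
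\item a function $F$, holomorphic with $|F|\le\epsilon s^n$ on the complex $s$-neighbourhood of $[0,1]$, and
\item an entire function $\Phi$ of exponential type, with $|\Phi(t)|\le\epsilon e^{-\re t}$ on $\Sigma$,
\end{enumerate}
such that $b+F-\mathsf L\Phi=O(x^{N+2})$ at $0$.
\end{lemma}

\begin{proof}
The constants $C$ below do not depend on $s$. Put $k:=\lceil s^{-3}\rceil$ and $F(x):=-b(x)\chi_k(x/(2s))$. If $\re x\ge2(n+4)s\log(1/s)$, then $|F|\le Cs^{n+1}$. Otherwise $|F|\le C(s\log(1/s))^{n+1}$. This gives (1).

The function $b+F=b\cdot(1-e^{-x/(2s)})^k$ is bounded by $C$ for $|x|<s$. So it equals $\sum_{l\ge k}c_lx^l$ there, with $|c_l|\le Cs^{-l}$. Put $\Psi(t):=\sum_{l\ge k}c_lt^l/l!$. Then $|\Psi(t)|\le Ce^{|t|/s}$ for all $t$, and
\[
|\Psi(t)|\le C\sum_{l\ge k}(5es)^l\le C2^{-k}\qquad\text{for }|t|\le5/s.
\]

Let $K:=\lceil4/s\rceil$ and $\Phi:=\Psi\chi_N^K$, and let $t\in\Sigma$. If $\re t\le4/s$, then $|\Phi(t)|e^{\re t}\le C2^{K-k}e^{4/s}$. If $\re t\ge4/s$, then $|\chi_N(t)|\le e^{-\re t/2}$ because $\log N\le2/s$, so $|\Phi(t)|e^{\re t}\le C\exp((1-\re t)/s+\re t)$. Both bounds tend to $0$ uniformly as $s\to0$, which gives (2). The last assertion holds because $\Phi-\Psi=O(t^{N+k})$.
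\end{proof}

\begin{proof}[Proof of the Sharpness Theorem, part (2)]
Start with $b_0:=x$ and $n_0:=0$. Given $b_{j-1}=O(x^{n_{j-1}+1})$, apply Lemma~\ref{step} with some $\epsilon_j\le2^{-j-1}$. We obtain $s_j$, $n_j:=N$, $F_j$ and $\Phi_j$, where we take $1>s_1>s_2>\cdots$. Add to $F_j$ a positive multiple of $(-1)^jx^{n_j+1}$, so small that still $|F_j|\le2\epsilon_js_j^{n_{j-1}}$. Put
\[
b_j:=b_{j-1}+F_j-\mathsf L\Phi_j.
\]
Then $b_j$ is analytic near $[0,1]$, and $b_j=O(x^{n_j+1})$. There is $x_j\in(0,1/j)$ with $(-1)^jb_j(x_j)>0$. Since $|b_j-b_{j-1}|\le3\epsilon_j$ on $[0,1]$, we can choose the later $\epsilon_i$ so small that this inequality persists in the limit.

Put $f:=x+\sum F_j$, $\Phi:=\sum\Phi_j$ and $g:=\mathsf L\Phi$. Then $f-g=\lim b_j$ changes sign infinitely often near $0$. We have $|\Phi(t)|\le e^{-\re t}$ on $\Sigma$. Integration by parts gives
\[
g(x)=\sum_{l\le N}\Phi^{(l)}(0)x^l+x^N\int_0^\infty e^{-t/x}\Phi^{(N+1)}(t)\,dt\qquad(\re x>0).
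\]
With Cauchy's estimates, this yields the bounds stated for $g$.

Finally, put $\bar M_l:=\max\big(1,\sup_js_j^{\,n_{j-1}-l}\big)$ and $M_l:=l!\,\bar M_l$. The sequence $\bar M_l$ is finite because $n_j\to\infty$. It is log-convex because it is a supremum of geometric sequences. For $l\le n_j$ we have $\bar M_l\le s_j^{-l}$, so
\[
\sum_{n_{j-1}<l\le n_j}M_l^{-1/l}\ge s_j\log\frac{n_j+1}{n_{j-1}+1}\ge1.
\]
Thus $M$ is quasianalytic. By Cauchy's estimates, $|f^{(l)}|\le CM_l$ on $[0,1]$. So $y\mapsto f(y^2/4)$ belongs to $\C(M)$ on $(-2,2)$, and $f|_{[0,1/4]}$ is definable in $\RR_{\C(M)}$. The set $\{x\in(0,1/4):\ f(x)>g(x)\}$ has infinitely many components and is definable in $(\RR_{\C(M)},g|_{(0,1)})$.
\end{proof}

\end{document}
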